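\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\pl}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title{The Harmark--Obers tension bound on static manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a static vacuum Kaluza--Klein black hole without bubbles has no more tension than the uniform black string of the same mass, as Harmark and Obers predicted in \cite{HO}. Only the uniform string attains the bound. The result holds in all dimensions and for all flat tori, and it requires neither a spatial symmetry nor a connected horizon. For matter obeying the null energy condition, we obtain a sharp bound of the tension by the mass per unit length.
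\end{abstract}

\maketitle

\section{Introduction}

Throughout, a {\it static manifold} is a triple $(M,g,f)$ in which $(M,g)$ is a smooth, connected, complete Riemannian manifold with compact (possibly empty) boundary, and $f$ is a smooth function, positive in the interior, with
\begin{align}\label{horizon}
f=0,\qquad Df\neq 0,\qquad D^2f=0\qquad\text{on }\pl M.
\end{align}
It describes the spacetime $-f^2dt^2+g$ outside the nondegenerate horizon $\pl M$. We call it {\it vacuum} if
\begin{align}\label{vacuum}
f\Ric=D^2f,\qquad \Delta f=0.
\end{align}

An asymptotically flat static vacuum manifold with a horizon is a Schwarzschild exterior \cite{BM,H,GIS}. Uniqueness fails in Kaluza--Klein theory, where the model at infinity is $\R^k\times T$ for some $k\ge3$ and some flat torus $T=\R^q/\Gamma$. The product of a Schwarzschild exterior with $T$ is called a {\it uniform black brane}, or a {\it uniform black string} if $q=1$. Perturbative and numerical work has also produced nonuniform strings and black holes localized on the circle \cite{G,W,KW}; see \cite{HNO} for a survey and \cite{APW} for a recent account of the uniqueness problem.

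Two quantities can be read off at infinity. Let $x^i$ and $z^a$ be Euclidean coordinates on $\R^k$ and $T$, and let $r=|x|$. Then
\[
f^2=1-c_t\,r^{2-k}+\cdots,\qquad g_{ab}=\delta_{ab}+c_{ab}\,r^{2-k}+\cdots
\]
for a constant $c_t$ and a constant symmetric matrix $c$ (Definition \ref{asymptotics} has the details). Put $V=\omega_{k-1}\vol(T)$, with $\omega_{k-1}=\vol(S^{k-1})$. The {\it mass} and the {\it total tension} are
\begin{align}\label{mass and tension}
\begin{split}
m&=\frac{V}{16\pi}\big((k-1)c_t-\tr c\big),\\
\tau_{ab}&=\frac{V}{16\pi}\big((c_t-\tr c)\,\delta_{ab}-(k-2)\,c_{ab}\big).
\end{split}
\end{align}
If $T$ is a circle of length $L$, then $\tau/L$ is the tension of the string. Harmark and Obers \cite{HO} use the mass and the {\it relative tension} $\tau/m$ as coordinates for the phase diagram of static solutions; see also \cite{KSP}. They record the general bounds
\begin{align}\label{known bounds}
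0\le \frac{\tau}{m}\le k-1.
\end{align}
(Their dimension parameter is $d=k+1$.) The lower bound was obtained with spinors in \cite{T,SIT}, and the upper bound says that $c_t\ge0$. The uniform string has $\tau/m=1/(k-1)$. In \cite[Section 5]{HO} this value is predicted to be the largest possible for black holes and strings on a cylinder.

The prediction has to be understood with a topological proviso. We say that $M$ {\it has a bubble} if some loop that is noncontractible in the torus at infinity is contractible in $M$. A manifold obtained by deleting a bounded region from $\R^k\times T$ has no bubble, whatever the shape of the region. Solutions with bubbles and with $\tau/m>1/(k-1)$ exist \cite{EHO}, and the known solutions split along the line $\tau/m=1/(k-1)$ according to the presence of a bubble \cite[Section 3.1.2]{HNO}. So the problem is the following.

\begin{conj}[Harmark--Obers]\label{conjecture}
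A static vacuum black hole asymptotic to $\R^k\times S^1$ and without bubbles satisfies $\tau\le m/(k-1)$.
\end{conj}

The evidence for this comes from the computed branches, all of which have $SO(k)$ symmetry. We know of no earlier proof, even under that symmetry. Our main theorem establishes the conjecture for every torus and identifies the case of equality.

\begin{theorem}\label{main}
Let $(M,g,f)$ be a static vacuum manifold asymptotic to $\R^k\times T$, with nonempty boundary and without bubbles. Then
\begin{align}\label{main inequality}
\tau(\xi,\xi)\le\frac{m}{k-1}
\end{align}
for every unit vector $\xi\in\R^q$. If equality holds for one such $\xi$, then $(M,g,f)$ is a uniform black brane.
\end{theorem}

The horizon may have any topology and any number of components, and the components may have different surface gravities. The proof also bounds the mass by data on the horizon, and it shows that the compact dimensions are nowhere smaller than at infinity.

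\begin{cor}\label{mass bound}
In the setting of Theorem \ref{main}, let $N_i$ be the components of $\pl M$ and let $\kappa_i$ be the value of $|Df|$ on $N_i$. Then
\begin{align}\label{mass inequality}
m\le\frac{k-1}{8\pi(k-2)}\sum_i\kappa_i\vol(N_i),
\end{align}
with equality only for uniform black branes. Moreover, every loop in $M$ that is freely homotopic to $\gamma\in\Gamma$ has length at least $|\gamma|$.
\end{cor}

Next we allow matter. The null energy condition for $-f^2dt^2+g$ is the substatic condition of \cite{Br,LX},
\begin{align}\label{NEC}
f\Ric-D^2f+(\Delta f)\,g\ge0.
\end{align}
A thin string in flat space that obeys the null energy condition has tension at most its mass per unit length. This remains true when the string gravitates, however strongly.

\begin{theorem}\label{matter}
Let $(M,g,f)$ be a static manifold asymptotic to $\R^k\times T$ that satisfies \eqref{NEC}. Let $\xi\in\R^q$ be a unit vector such that $\xi_a\,dz^a$ extends to a closed one-form on $M$. Then
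\[
\tau(\xi,\xi)\le m,
\]
and the inequality is strict if $\pl M\ne\emptyset$.
\end{theorem}

Magnetic black strings show that the constant $1$ cannot be lowered (Example \ref{magnetic}). Finally, we account for the other side of the phase diagram in the circle-invariant case, which includes the solutions of \cite{EHO}.

\begin{cor}\label{bubbles}
Let $(M,g,f)$ be a static vacuum manifold asymptotic to $\R^k\times S^1$, with nonempty boundary. Suppose that $\pl/\pl z$ extends to a Killing field of $g$ that preserves $f$. Then either $(M,g,f)$ is a uniform black string, or $M$ has a bubble and $\tau>m/(k-1)$.
\end{cor}

The proofs use the Bochner technique. Its application to asymptotic invariants goes back to Witten \cite{Wi} and Bartnik \cite{Ba}. The closest earlier work is that of Minerbe \cite{M}, who proved in this way a positive mass theorem for manifolds of nonnegative Ricci curvature asymptotic to a circle bundle over $\R^k$. His mass is associated with the noncompact directions. We work with the compact directions, which carry global closed one-forms when there is no bubble, and we measure these forms in the conformal metrics $f^{-2s}g$ for $0\le s\le1$. The vacuum bound comes from $s=0$. For $s=1$ the metric is the Fermat metric, and our identity is a version for closed one-forms of the integral formula of Li and Xia \cite{LX}. The rigidity statements rely on the asymptotically flat uniqueness theorem, and hence on the positive mass theorem. The inequalities do not.

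Section 2 constructs the one-forms, and Section 3 derives the integral inequality they satisfy. Theorem \ref{main} and Corollary \ref{mass bound} are deduced in Section 4. Section 5 contains the proofs of Theorem \ref{matter} and Corollary \ref{bubbles}.

\section{Geometry near the horizon and near infinity}

By \eqref{horizon}, the boundary is totally geodesic and $|Df|$ is a positive constant on each of its components, the {\it surface gravity}. Near $\pl M$ we have
\begin{align}\label{near horizon}
|Df|\ge C^{-1},\qquad |D^2f|\le Cf.
\end{align}

At infinity, we write $v=O_j(r^{-p})$ if all coordinate derivatives of $v$ of order $l\le j$, in both $x$ and $z$, are $O(r^{-p-l})$. As in \cite[Section 2]{HO}, the leading correction to the flat metric is independent of $z$.

\begin{defn}\label{asymptotics}
Let $k\ge3$ and $q\ge1$. A static manifold is {\it asymptotic to $\R^k\times T$} if, outside a compact set containing $\pl M$, it is diffeomorphic to $E=\{(x,z)\in\R^k\times T: r>R_0\}$, and if for some $\alpha\in(\frac12,1)$ we have on $E$
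\begin{align*}
g&=\big(\delta_{ij}+h_{ij}(x)\big)dx^idx^j+\big(\delta_{ab}+c_{ab}\,r^{2-k}\big)dz^adz^b+O_2(r^{2-k-\alpha}),\\
f^2&=1-c_t\,r^{2-k}+O_2(r^{2-k-\alpha}),
\end{align*}
where $h_{ij}=O_2(r^{2-k})$.
\end{defn}

From now on $(M,g,f)$ is such a manifold, and we enlarge $R_0$ when convenient. For small $\ve>0$ the set $\{f<\ve\}$ is a collar of $\pl M$. Hence $M_\ve=\{f\ge\ve\}$ is connected and has smooth boundary $N_\ve=\{f=\ve\}$, which is empty if $\pl M$ is.

Since $k\ge3$, we have $\pi_1(E)=\Gamma$. The absence of bubbles means that $\pi_1(E)\to\pi_1(M)$ is injective. Surjectivity is a form of topological censorship (compare \cite{CGS}), and it has a short proof in our setting.

\begin{lem}\label{fundamental group}
If $(M,g,f)$ is vacuum and $\pl M\neq\emptyset$, then $\pi_1(E)\to\pi_1(M)$ is surjective. If in addition $M$ has no bubble, then each $dz^a$ extends to a closed one-form on $M$.
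\end{lem}

\begin{proof}
The maximum principle gives $f<1$. Let $P\to M$ be the connected covering associated with the image of $\pi_1(E)$, with $g$ and $f$ pulled back. The end $E$ lifts to an isometric copy $E'\subset P$ with compact frontier.

Suppose that the covering is nontrivial. Then a divergent sequence in $E$ has lifts $p_j\in E'$ and $p_j'\notin E'$, and both lifted sequences diverge. Join $p_j$ to $p_j'$ by a shortest path of unit speed that first reaches the frontier of $E'$ at time $0$. A subsequence converges to a line $\sigma:\R\to P$, and $f(\sigma(t))\to1$ as $t\to-\infty$.

This line avoids $\pl P$. Indeed, $\pl P$ is totally geodesic, so the double of $P$ has a $C^2$ metric. The line is still minimizing in the double, so it is a geodesic there. If it met $\pl P$, it would do so tangentially and would then lie in $\pl P$.

Set $U=\log f\circ\sigma$. By \eqref{vacuum}, $\Ric(\sigma',\sigma')=U''+(U')^2$. For $\varphi\in C_c^\infty(\R)$, the second variation of length gives
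\begin{align*}
(k+q-1)\int(\varphi')^2&\ge\int\big(U''+(U')^2\big)\varphi^2\\
&\ge\frac12\int(U')^2\varphi^2-2\int(\varphi')^2.
\end{align*}
Letting $\varphi\to1$ with $\int(\varphi')^2\to0$, we find that $f$ is constant along $\sigma$. The constant must be $1$, a contradiction. This proves surjectivity.

If there is no bubble, then $\pi_1(E)\to\pi_1(M)$ is an isomorphism. Hence so is $H^1(M;\R)\to H^1(E;\R)$, and the second assertion follows.
\end{proof}

We now choose good representatives of these classes. No field equation is needed for this.

\begin{prop}\label{forms}
Let $s\in[0,1]$ and $\xi\in\R^q$, and let $\theta_0$ be a closed one-form on $M$ equal to $\xi_a\,dz^a$ on $E$. For each small $\ve>0$ there is a smooth function $\chi_\ve$ on $M_\ve$ such that $\theta_\ve=\theta_0+d\chi_\ve$ satisfies
\begin{align}\label{Neumann}
\dv\big(f^{1+s}\theta_\ve\big)=0\ \text{ in }M_\ve,\qquad\theta_\ve(Df)=0\ \text{ on }N_\ve.
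\end{align}
Moreover, with constants independent of $\ve$,
\begin{align}\label{uniform}
\int_{M_\ve}f^{1+s}|d\chi_\ve|^2\le C,\qquad\chi_\ve=O_2(r^{3-k-\alpha}).
\end{align}
\end{prop}

\begin{proof}
Write $w=f^{1+s}$ and $\beta=k-3+\alpha$, so that $0<\beta<k-2$. On $E$, the coefficient $w\sqrt{\det g}\,g^{ia}$ is $O_2(r^{2-k-\alpha})$, while $w\sqrt{\det g}\,g^{ba}$ is a function of $x$ alone up to an error of the same order. Therefore
\begin{align}\label{source}
\dv(w\theta_0)=O_1(r^{-\beta-2}).
\end{align}

Let $\mathcal H$ be the completion, in the norm $\|\varphi\|^2=\int_{M_\ve}w|d\varphi|^2$, of the smooth compactly supported functions on $M_\ve$. These functions need not vanish on $N_\ve$. Hardy's inequality in the variable $r$ gives
\begin{align}\label{Hardy}
\int_Er^{-2}\varphi^2\le C\|\varphi\|^2.
\end{align}
Fix a cutoff $\zeta$ that equals $1$ near $M\setminus E$ and vanishes for large $r$. Then
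\[
\int_{M_\ve}w\langle\theta_0,d\varphi\rangle=\int_{M_\ve}w\langle\theta_0,\zeta\,d\varphi+\varphi\,d\zeta\rangle-\int_E(1-\zeta)\,\varphi\dv(w\theta_0).
\]
By \eqref{source}, the function $r\dv(w\theta_0)$ is square integrable on $E$, because $3-k-2\alpha<-1$. In view of \eqref{Hardy}, the right side is bounded by $C\|\varphi\|$ with $C$ independent of $\ve$. The Riesz representation theorem provides $\chi_\ve\in\mathcal H$ with $\|\chi_\ve\|\le C$ and
\[
\int_{M_\ve}w\langle\theta_0+d\chi_\ve,d\varphi\rangle=0
\]
for all test functions $\varphi$. By elliptic regularity, $\chi_\ve$ is smooth up to $N_\ve$ and \eqref{Neumann} holds.

For the decay, we pass to the universal cover of $E$ and consider the ball of radius $r/4$ about a point with $|x|=r$ large. By \eqref{Hardy}, the average of $\chi_\ve^2$ over this ball is $O(r^{2-k})$. The rescaled interior estimate then gives $|\chi_\ve|\le Cr^{(2-k)/2}+Cr^{-\beta}$, so $\chi_\ve$ tends to $0$ at infinity, uniformly in $\ve$. Since
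\[
\dv\big(w\,Dr^{-\beta}\big)=-\big(\beta(k-2-\beta)+o(1)\big)\,r^{-\beta-2},
\]
the maximum principle and \eqref{source} improve this to $|\chi_\ve|\le Cr^{-\beta}$. Rescaled Schauder estimates on the same balls yield $\chi_\ve=O_2(r^{-\beta})$.
\end{proof}

\section{A Bochner inequality on static manifolds}

For $s\in[0,1]$ we set
\[
\mathcal S_s=f\Ric-D^2f+s(\Delta f)\,g.
\]
All these tensors vanish in vacuum, and \eqref{NEC} says that $\mathcal S_1\ge0$. We write $U=\log f$ in the interior of $M$. To a closed one-form $\theta$ we associate the vector field $X=f^s\theta^\sharp$, whose length is the length of $\theta$ in the metric $f^{-2s}g$. Because $D\theta$ is symmetric,
\begin{align}\label{DX}
D_iX_j=B_{ij}-sX_iU_j,
\end{align}
where $B_{ij}=f^sD_i\theta_j+s(U_iX_j+X_iU_j)$ is symmetric.

\begin{lem}\label{pointwise}
Suppose that $\dv(fX)=0$. Let $\eta=X(U)$ and
\[
Z=fD_XX+s|X|^2Df.
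\]
Then $Z=f\big(\frac12D|X|^2+s\eta X\big)$, and
\begin{align}\label{Bochner}
\dv Z=\mathcal S_s(X,X)+f|B|^2+(1-s^2)f\eta^2.
\end{align}
\end{lem}

\begin{proof}
By \eqref{DX}, both expressions for $Z$ are dual to $fB(X,\cdot)$. The hypothesis says that $\dv X=-\eta$, so
\[
X(\dv X)=-D^2U(X,X)-\langle DU,D_XX\rangle.
\]
We insert this in the identity
\[
\dv(D_XX)=\Ric(X,X)+X(\dv X)+D_iX_jD^jX^i
\]
and use $fD^2U=D^2f-f\,dU\otimes dU$. The result is
\[
\dv(fD_XX)=(f\Ric-D^2f)(X,X)+f\eta^2+fD_iX_jD^jX^i.
\]
We also have
\[
\dv\big(s|X|^2Df\big)=s(\Delta f)|X|^2+2sf\,U^iX^jD_iX_j.
\]
Finally, \eqref{DX} gives
\begin{align*}
D_iX_jD^jX^i&=|B|^2-2sB(X,DU)+s^2\eta^2,\\
U^iX^jD_iX_j&=B(X,DU)-s\eta^2.
\end{align*}
The terms containing $B(X,DU)$ cancel in the sum, and \eqref{Bochner} follows.
\end{proof}

\begin{prop}\label{integral identity}
Assume $\mathcal S_s\ge0$, and let $X=f^s\theta_\ve^\sharp$ with $\theta_\ve$ as in Proposition \ref{forms}. Then
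\begin{align}\label{identity}
\begin{split}
&\frac{(k-2)V}{2}\big(c(\xi,\xi)+s\,c_t|\xi|^2\big)\\
&\qquad=\int_{M_\ve}\Big(\mathcal S_s(X,X)+f|B|^2+(1-s^2)f\eta^2\Big)\\
&\qquad\qquad+\int_{N_\ve}\Big(s|Df||X|^2-\frac{f\,D^2f(X,X)}{|Df|}\Big).
\end{split}
\end{align}
\end{prop}

\begin{proof}
We integrate \eqref{Bochner} over the region between $N_\ve$ and $\{r=R\}$. On $N_\ve$ the field $X$ is tangential. Differentiating the relation $X(f)=0$ along $X$ gives $\langle D_XX,Df\rangle=-D^2f(X,X)$ there. Thus the last integral in \eqref{identity} is the flux of $Z$ through $N_\ve$ in the direction of $Df$, which points into $M_\ve$.

By \eqref{uniform}, $\theta_\ve=\xi_a\,dz^a+O_1(r^{2-k-\alpha})$. Hence
\[
|X|^2=f^{2s}|\theta_\ve|^2=|\xi|^2-\big(c(\xi,\xi)+s\,c_t|\xi|^2\big)r^{2-k}+O_1(r^{2-k-\alpha}).
\]
The flux of $\frac12fD|X|^2$ through $\{r=R\}$ therefore converges to the left side of \eqref{identity} as $R\to\infty$. The flux of $f\eta X$ tends to $0$, because $\eta=O(r^{1-k})$ and the normal component of $X$ is $o(1)$. The bulk integrand is nonnegative, so we may pass to the limit.
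\end{proof}

For $s>0$ the integral over $N_\ve$ has a favorable sign. For $s=0$ it has no sign, and we absorb it in the bulk.

\begin{theorem}\label{charge}
Let $s\in[0,1]$ and assume $\mathcal S_s\ge0$. Let $\xi\in\R^q$ be nonzero, and suppose that $\xi_a\,dz^a$ extends to a closed one-form $\theta_0$ on $M$.
\begin{enumerate}
\item If $s>0$, then $c(\xi,\xi)+s\,c_t|\xi|^2\ge0$, with strict inequality if $\pl M\ne\emptyset$.
\item If $s=0$, then there is a smooth function $\chi=O_2(r^{3-k-\alpha})$ on the interior of $M$ such that $X=(\theta_0+d\chi)^\sharp$ satisfies $\dv(fX)=0$ and
\begin{align}\label{deficit}
\frac{(k-2)V}{2}\,c(\xi,\xi)\ge\int_M\Big(f|DX|^2+\frac{X(f)^2}{f}\Big).
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{near horizon}, the integrand on $N_\ve$ in \eqref{identity} is at least $(C^{-1}s-C\ve^2)|X|^2$. Fix $\ve$ so small that the coefficient is positive. This proves the inequality. If equality holds and $\pl M\neq\emptyset$, then $B=0$ on $M_\ve$ and $X=0$ on $N_\ve$. Now \eqref{DX} is a linear homogeneous ODE for $X$ along any curve in $M_\ve$, so $X\equiv0$. This contradicts $|X|\to|\xi|$ at infinity.

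(2) Write $X_\ve=\theta_\ve^\sharp$, and note that $B=DX_\ve$. By \eqref{near horizon}, the integral over $N_\ve$ in \eqref{identity} is at least $-C\ve^2\int_{N_\ve}|X_\ve|^2$. Fix a small $\delta>0$, and identify $\{f\le2\delta\}$ with $\pl M\times[0,2\delta]$ so that $f$ is the second coordinate. For $y\in\pl M$ and $\ve<\delta\le t\le2\delta$, the Cauchy--Schwarz inequality gives
\[
|X_\ve|^2(y,\ve)\le2|X_\ve|^2(y,t)+C\log\frac{2\delta}{\ve}\int_\ve^{2\delta}\rho\,|DX_\ve|^2(y,\rho)\,d\rho.
\]
We integrate in $y$ and average in $t$. The integral of $|X_\ve|^2$ over $\{\delta\le f\le2\delta\}$ is bounded independently of $\ve$ by \eqref{uniform}, so
\[
\int_{N_\ve}|X_\ve|^2\le C+C|\log\ve|\int_{M_\ve}f|DX_\ve|^2.
\]
Hence \eqref{identity} implies
\[
\frac{(k-2)V}{2}\,c(\xi,\xi)+C\ve^2\ge\big(1-C\ve^2|\log\ve|\big)\int_{M_\ve}\Big(f|DX_\ve|^2+\frac{X_\ve(f)^2}{f}\Big).
\]
By \eqref{uniform} and the Poincar\'e inequality, the functions $\chi_\ve$ are bounded in $H^1$ on compact subsets of the interior. By interior elliptic estimates, they converge smoothly on such sets along some sequence $\ve\to0$. The limit $\chi$ has the stated decay and solves the same equation. Fatou's lemma yields \eqref{deficit}.
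\end{proof}

\section{The tension bound on static vacuum manifolds}

The equality case will be reduced to the following uniqueness theorem. It is due to Bunting and Masood-ul-Alam \cite{BM} for $k=3$, and to Hwang \cite{H} and Gibbons, Ida and Shiromizu \cite{GIS} for larger $k$. Its proof uses the positive mass theorem, for which we refer to \cite{SY} in arbitrary dimension.

\begin{theorem}[\cite{BM,H,GIS}]\label{uniqueness}
Let $(M',g',f')$ be a static vacuum manifold of dimension $k\ge3$ with nonempty boundary. Suppose that the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^k$, on which $g'_{ij}=\delta_{ij}+O_2(r^{2-k})$ and $f'=1+O_2(r^{2-k})$. Then $(M',g',f')$ is a Schwarzschild exterior. That is, for some $\rho_0>0$,
\[
g'=\frac{d\rho^2}{(f')^2}+\rho^2g_{S^{k-1}},\qquad(f')^2=1-\Big(\frac{\rho_0}{\rho}\Big)^{k-2},\qquad\rho\ge\rho_0.
\]
\end{theorem}

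\begin{Ex}
The product of this manifold with $T$ has $c_t=\rho_0^{k-2}$ and $c=0$. By \eqref{mass and tension}, it satisfies \eqref{main inequality} with equality for every unit vector $\xi$.
\end{Ex}

\begin{prop}\label{rigidity}
Let $(M,g,f)$ be vacuum, with nonempty boundary and without bubbles. Then the matrix $c$ is positive semidefinite. If $c=0$, then $(M,g,f)$ is a uniform black brane.
\end{prop}

\begin{proof}
By Lemma \ref{fundamental group}, Theorem \ref{charge}(2) applies to every $\xi\neq0$. This gives $c\ge0$.

Suppose that $c=0$, and let $X^1,\dots,X^q$ be the vector fields that the theorem associates with the standard basis of $\R^q$. By \eqref{deficit}, they are parallel and $X^a(f)=0$. Their inner products are constant, so their behavior at infinity shows that they are orthonormal. They extend smoothly to $\pl M$ by parallel transport, and they are tangent to $\pl M$ because $X^a(f)=0$. They therefore generate an action $v\mapsto\Phi_v$ of $\R^q$ by isometries that preserve $f$.

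The dual one-forms are closed and equal $dz^a+d\chi^a$ on $E$. By Lemma \ref{fundamental group}, their period vectors lie in $\Gamma$. Integrating them, we obtain a map $u:M\to T$ with
\[
u=z+\chi\ \text{ on }E,\qquad u\circ\Phi_v=u+v.
\]
The second relation shows that $u$ is a fiber bundle, and the first shows that it is surjective on fundamental groups. Hence $M'=u^{-1}(0)$ is connected. The map
\begin{align}\label{product map}
M'\times\R^q\to M,\qquad(p,v)\mapsto\Phi_v(p),
\end{align}
is a surjective local isometry from the Riemannian product, and the pullback of $f$ is independent of $v$. It follows that $M'$, with the induced metric and potential, is a static vacuum manifold of dimension $k$ with nonempty boundary.

For large $|x|$, the map $z\mapsto z+\chi(x,z)$ is a diffeomorphism of $T$. Thus $M'$ is, outside a compact set, a graph $z=\psi(x)$ over the exterior of a ball. We know that $\chi=O_2(r^{3-k-\alpha})$. Differentiating the coordinate expression of $D^2u^a=0$ shows that the third derivatives of $\chi$ are $O(r^{-k})$. So $d\psi=O_2(r^{2-k})$, and $M'$ satisfies the hypotheses of Theorem \ref{uniqueness}. We conclude that $M'$ is a Schwarzschild exterior.

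It remains to exclude a twist. For $\gamma\in\Gamma$, the map $\Phi_\gamma$ restricts to an isometry of $M'$, that is, to an element of $O(k)$. It moves each point along a curve of length $|\gamma|$ in $M$. Near infinity it therefore changes $x$ by a bounded amount, and so it has bounded displacement in $M'$. The identity is the only element of $O(k)$ with this property. Consequently \eqref{product map} descends to a local isometry $M'\times T\to M$, which is bijective because $u(\Phi_v(p))=v$ in $T$ for $p\in M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a unit vector $\xi$, the definitions \eqref{mass and tension} give
\begin{align}\label{difference}
m-(k-1)\,\tau(\xi,\xi)=\frac{(k-2)V}{16\pi}\big(\tr c+(k-1)\,c(\xi,\xi)\big).
\end{align}
Since $c\ge0$, the right side is nonnegative, and it vanishes only if $c=0$. Both assertions now follow from Proposition \ref{rigidity}.
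\end{proof}

\begin{proof}[Proof of Corollary \ref{mass bound}]
Integrating $\Delta f=0$ over $M$, we find
\[
\sum_i\kappa_i\vol(N_i)=\frac{(k-2)V}{2}\,c_t.
\]
So the right side of \eqref{mass inequality} exceeds $m$ by exactly $\frac{V}{16\pi}\tr c$. The first assertion follows from Proposition \ref{rigidity}.

For the second, let $\gamma\neq0$, and let $X$ be the vector field of Theorem \ref{charge}(2) for $\xi=\gamma/|\gamma|$. The dual one-form has integral $|\gamma|$ over every loop in the interior that is freely homotopic to $\gamma$. Loops that meet $\pl M$ can be approximated by such loops. It therefore suffices to show that $|X|\le1$.

By \eqref{Bochner} and Kato's inequality, $\dv(fD|X|)\ge0$ wherever $X\ne0$. Fix $\delta>0$ and let $\varphi=\min\{(|X|-1-\delta)_+,1\}$, which vanishes near infinity. Let $\zeta$ equal $0$ on $\{f\le\ve^2\}$, equal $1$ on $\{f\ge\ve\}$, and be affine in $\log f$ in between. Then $\int_Mf|D\zeta|^2\le C/|\log\ve|$. Testing the differential inequality with $\zeta\varphi$ gives
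\[
\int_M\zeta f|D\varphi|^2\le\int_Mf|DX||D\zeta|\le\frac{C}{|\log\ve|^{1/2}}\Big(\int_Mf|DX|^2\Big)^{1/2}.
\]
The last integral is finite by \eqref{deficit}. Letting $\ve\to0$ shows that $\varphi$ is constant, hence zero. As $\delta$ is arbitrary, $|X|\le1$.
\end{proof}

\begin{rmk}
Let $q=1$, and consider a branch of solutions without bubbles, with fixed circle length, connected horizon and positive mass. The first law and the Smarr formula determine the variation of the horizon area $A$ along the branch \cite[(4.7)]{HO}:
\[
\frac{d\log A}{d\log m}=\frac{k}{k-1-\tau/m}.
\]
By Theorem \ref{main}, at every nonuniform solution this is smaller than $\frac{k-1}{k-2}$, the value for uniform strings. The ratio of the entropy to that of the uniform string of the same mass therefore decreases whenever the mass increases along the branch.
\end{rmk}

\section{Static manifolds with matter or with bubbles}

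A five-dimensional family shows what can happen when either hypothesis of Theorem \ref{main} is dropped.

\begin{Ex}\label{magnetic}
For $a,b\ge0$, the data
\[
f^2=1-\frac ar,\qquad g=\frac{dr^2}{(1-\frac ar)(1-\frac br)}+r^2g_{S^2}+\Big(1-\frac br\Big)dz^2
\]
solve the Einstein--Maxwell equations with a magnetic field; see \cite{GHT,BH}. In particular they satisfy \eqref{NEC}. Here $k=3$, $q=1$, $c_t=a$ and $c=-b$, so
\[
\frac\tau m=\frac{a+2b}{2a+b}.
\]
If $b<a$, the region $r\ge a$ is a black string without a bubble, and $\tau/m$ increases from $\frac12$ to $1$ as $b$ runs from $0$ to $a$. If $b>a$ and $z$ has the appropriate period, the circle closes smoothly at $r=b$. There is then a bubble, and $\tau>m$.
\end{Ex}

Thus the constant in Theorem \ref{matter} is optimal, and its topological hypothesis cannot be omitted.

\begin{proof}[Proof of Theorem \ref{matter}]
By \eqref{mass and tension},
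\[
m-\tau(\xi,\xi)=\frac{(k-2)V}{16\pi}\big(c(\xi,\xi)+c_t\big).
\]
We apply Theorem \ref{charge}(1) with $s=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bubbles}]
Let $K$ be the Killing field. Then
\[
\tfrac12\Delta|K|^2=|DK|^2-\Ric(K,K),\qquad D_KK=-\tfrac12D|K|^2.
\]
Differentiating $K(f)=0$ along $K$ gives $D^2f(K,K)=\frac12\langle Df,D|K|^2\rangle$. Together with \eqref{vacuum}, these identities yield
\[
\tfrac12\dv\big(fD|K|^2\big)=f|DK|^2.
\]
On $E$ we have $|K|^2=1+c\,r^{2-k}+O_2(r^{2-k-\alpha})$, where $c$ is now a number. Since $f=0$ on $\pl M$, integration gives
\[
-\frac{(k-2)V}{2}\,c=\int_Mf|DK|^2.
\]
Hence $c\le0$. If $c<0$, then $\tau>m/(k-1)$ by \eqref{difference}, and $M$ has a bubble by Theorem \ref{main}. If $c=0$, then $K$ is parallel. Its dual one-form is then closed and has nonzero period on the circle at infinity, so $M$ has no bubble. By Proposition \ref{rigidity}, $(M,g,f)$ is a uniform black string.
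\end{proof}

\end{document}
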